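\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\dv}{div}

\title[The global family of Delaunay type domains]{The global family of Delaunay type domains for an overdetermined elliptic problem in $\mathbb S^n\times\mathbb R$ and $\mathbb H^n\times\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

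\begin{document}

\begin{abstract}
Let $\M^n$ be $\Sp^n$ or $\Hy^n$, $n\ge2$, and let $B_R\subset\M^n$ be a geodesic ball with first Dirichlet eigenvalue $\lambda$. Morabito and Sicbaldi found periodic domains $\Omega$, close to the cylinder $B_R\times\R$, in which the problem
\[
\Delta_g u+\lambda u=0\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=1\ \text{ on }\partial\Omega
\]
has a positive solution. For every $R$ we continue these domains until their necks close. In $\Hy^n\times\R$, and in $\Sp^n\times\R$ when $\lambda\ge33n$, we obtain a path of smooth Delaunay type domains leading from the cylinder to chains of tangent balls. In $\Sp^n\times\R$ we obtain, for every $R$, a connected family containing all neck sizes. When $\lambda<1/4$ this family cannot end in a chain of balls: it reaches the antipodal axis at an Alt--Caffarelli cone and changes topology. When $\lambda$ is small it ends in a stack of flat slabs.
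\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Euclidean domains $\Omega$ in which the overdetermined problem
\[
\Delta u+f(u)=0,\quad u>0\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=\text{constant}\ \text{ on }\partial\Omega
\]
can be solved behave in many respects like regions bounded by hypersurfaces of constant mean curvature. The bounded ones are balls, by the theorem of J.~Serrin \cite{Se}. For $f(u)=\lambda u$, P.~Sicbaldi \cite{Si} found periodic perturbations of the solid cylinder, and F.~Schlenk and P.~Sicbaldi \cite{SS} showed that they form a smooth curve.

\medskip

The unduloids of Delaunay form a family which starts at a cylinder and ends at a chain of tangent spheres. A.~Ros and P.~Sicbaldi \cite{RS} conjectured that the curve of \cite{SS} continues in the same way up to a chain of balls. For constant $f$ in the plane, such a global family was constructed by A.~Cerezo, I.~Fern\'andez and P.~Mira \cite{CFM}, and L.~Hauswirth and P.~Mira \cite{HM} proved that it contains all solution bands. Both works rely on an integrable structure of that problem.

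\medskip

Unduloids also exist in $\M^n\times\R$, where $\M^n$ is $\Sp^n$ or $\Hy^n$, see \cite{PR}. Let $n\geq2$, let $g$ be the product metric, and let $r$ be the distance in $\M^n$ to a point $o$. Fix $R>0$, with $R<\pi$ in the sphere, and let $\lambda$ be the first Dirichlet eigenvalue of $B_R=\{r<R\}$. The problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
\Delta_g u+\lambda u&=&0&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,\\
|\nabla u|&=&1&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
is solvable in the cylinder $B_R\times\R$. F.~Morabito and P.~Sicbaldi \cite{MS} proved that it is solvable in a sequence of periodic domains converging to the cylinder. They conjectured that these lie on a smooth curve, and G.~Dai, F.~Morabito and P.~Sicbaldi \cite{DMS} obtained such a curve near the cylinder. J.~Xu \cite{Xu} applied a global bifurcation theorem of Dancer type to an overdetermined problem in these spaces. A theorem of that kind gives an alternative (the branches are unbounded or meet again), but does not say how the domains degenerate.

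\medskip

In this paper we follow the family until the necks close. A \emph{profile} of half-period $L$ is a continuous, even, $2L$-periodic function $h\ge0$ which is nondecreasing on $[0,L]$, with $h\le\pi$ in the sphere. We set
\[
\Omega_h=\text{interior of }\{(x,t)\in\M^n\times\R:\ r(x)\le h(t)\}
\]
and call $h(0)$ the \emph{neck size}. Solutions in $\Omega_h$ are understood to depend only on $(r,t)$, to be even and $2L$-periodic in $t$, and to be extended by zero. Pairs $(L,u)$ converge when the half-periods converge and the functions converge uniformly on compact sets.

We say that $\Omega_h$ is a \emph{Delaunay type domain} if it carries a solution of \eqref{P}, $h$ is smooth and positive, $h'>0$ on $(0,L)$, and $h<\pi$ in the sphere. If instead $h(0)=0$ and $h>0$ on $(0,L]$, we call $\Omega_h$ a \emph{chain}. It consists of translates of the \emph{cell} $\Omega_h\cap\{0<t<2L\}$, and consecutive cells touch at one point.

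\begin{theorem}\label{T1}
Let $\M^n=\Hy^n$ and $R>0$, or let $\M^n=\Sp^n$ and $\lambda\ge33n$. There is a continuous path $(L_s,u_s)$, $s\in[0,\infty)$, of solutions of \eqref{P} in domains $\Omega_s$ such that:
\begin{enumerate}
\item $\Omega_0=B_R\times\R$, and $\Omega_s$ is a Delaunay type domain for $s>0$.
\item The neck size tends to $0$ as $s\to\infty$. In particular it takes every value in $(0,R)$.
\item Every sequence $s_i\to\infty$ has a subsequence along which $(L_{s_i},u_{s_i})$ converges to a solution in a chain. The cell of this chain is smooth and diffeomorphic to a ball, and the boundaries converge smoothly away from the points of tangency.
\end{enumerate}
\end{theorem}

For a general radius in the sphere, the domains may reach the antipodal axis $\{r=\pi\}$. The family can be continued beyond this event.

\begin{theorem}\label{T2}
Let $\M^n=\Sp^n$ and $R\in(0,\pi)$. There is a connected set $\CC$ of pairs $(L,u)$, with $u$ Lipschitz and $\{u>0\}=\Omega_h$ for a profile $h$, which contains the cylinder and whose neck sizes fill the interval $(0,R]$. Each member other than the cylinder is of one of the following kinds.
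\begin{enumerate}
\item[(I)] $\Omega_h$ is a Delaunay type domain.
\item[(II)] $\Omega_h$ is \emph{pinched}: $h=\pi$ at exactly one point per period. At the corresponding boundary points the unique blow-up of $u$ is the Alt--Caffarelli cone. Elsewhere $\partial\Omega_h$ is smooth and \eqref{P} holds.
\item[(III)] $\Omega_h$ is \emph{perforated}: $h=\pi$ on an interval, the complement of $\Omega_h$ is a periodic row of disjoint smooth topological balls, and \eqref{P} holds.
\end{enumerate}
Every sequence in $\CC$ with neck size tending to $0$ has a subsequence converging either to the stack of slabs
\begin{equation}\label{slab}
u=|\sin(\sqrt\lambda\,t)|/\sqrt\lambda,\qquad L=\pi/(2\sqrt\lambda),
\end{equation}
or to a solution in a chain whose cell is smooth except for at most one conical point as in {\rm(II)}. The first case does not occur if $R<\pi/2$.
\end{theorem}

The new kinds of domains do occur, and the analogue of the conjecture of Ros and Sicbaldi is false in $\Sp^n\times\R$ when $R$ is close to $\pi$.

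\begin{theorem}\label{T3}
Let $\M^n=\Sp^n$.
\begin{enumerate}
\item If $\lambda<1/4$, then \eqref{P} has no solution in any bounded smooth contractible domain. The neck sizes of all Delaunay type domains are bounded away from $0$, and $\CC$ contains domains of each of the kinds {\rm(I)}, {\rm(II)}, {\rm(III)}.
\item There is $\lambda_0(n)>0$ such that, if $\lambda<\lambda_0(n)$, the members of $\CC$ converge to \eqref{slab} as their neck size tends to $0$.
\end{enumerate}
\end{theorem}

We do not prove that a domain is determined by its neck size. Nor do we locate the value of $\lambda$, between $1/4$ and $33n$, at which pinching begins. Since $\lambda\ge\frac14(n-1)^2\cot^2R$ for $R<\pi/2$, Theorem \ref{T1} covers any given $R<\pi/2$ in all large dimensions. For $R=1$ in a sphere of low dimension, only Theorem \ref{T2} applies. It is natural to conjecture that Theorem \ref{T1} holds for all $R\le\pi/2$.

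\section{Rephrasing the problem}

From now on $\lambda$ is fixed. To get past the antipodal axis we shall approximate the sphere by noncompact manifolds. We therefore consider metrics $dr^2+S(r)^2g_{\Sp^{n-1}}$, $0\le r<r_\infty$, and write
\[
m=S^{n-1},\qquad b=m'/m,\qquad \LL=\partial_r^2+b\,\partial_r+\partial_t^2+\lambda .
\]
On functions of $(r,t)$ we have $\LL=\Delta_g+\lambda$.

\begin{definition}
A \emph{model} is an odd real analytic function $S$, with $S'(0)=1$ and $S>0$ on $(0,r_\infty)$, such that $\lambda$ is the first Dirichlet eigenvalue of $B_R$ for some $R<r_\infty$, and $b'<0$ on $(0,R]$. We write $S_j\to S$ for smooth convergence on compact subsets of $(-r_\infty,r_\infty)$, where $r_\infty$ refers to $S$.
\end{definition}

The functions $\sinh$ and $\sin$ are models, with $r_\infty=\infty$ and $r_\infty=\pi$, because for them $b'=-(n-1)/S^2$. We denote by $\phi$ the first eigenfunction of $B_R$ with $\phi'(R)=-1$.

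\begin{definition}
A \emph{periodic solution} is a triple $(L,h,u)$, where $h$ is smooth, even and $2L$-periodic, $0<h<r_\infty$, and $u(r,t)$ is an even $2L$-periodic solution of \eqref{P} in $\Omega=\{r<h(t)\}$. It is \emph{monotone} if $h$ is not constant, $h'\ge0$ on $[0,L]$, and $u_r\le0$.
\end{definition}

Since $u>0$, $\lambda$ is the first eigenvalue of $\Omega/2L\Z$. By strict monotonicity of this eigenvalue under inclusion, a monotone solution satisfies
\[
h(0)<R<h(L).
\]
In the $(r,t)$ half-plane, let $\Gamma$ be the curve $r=h(t)$ and $\gamma$ its part in $0\le t\le L$. Let $\nu=(\nu_r,\nu_t)$ be the outer normal, $\kappa$ the curvature of $\Gamma$, and $H=\kappa+b\nu_r$ the mean curvature of $\partial\Omega$. We write $\Omega^+=\Omega\cap\{0<t<L\}$.

\medskip

We transport the problem to a fixed domain by setting
\[
\sigma=\pi t/L,\qquad h(t)=\tilde h(\sigma),\qquad u(r,t)=\tilde u(r/h(t),\sigma).
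\]
Let $X$ be the space of pairs $x=(\tilde u,\tilde h)$ of class $C^{2,\alpha}$, even and $2\pi$-periodic in $\sigma$, where $\tilde u(\cdot,\sigma)$ is a radial function on the unit ball of $\R^n$ vanishing on its boundary. For $0<\tilde h<r_\infty$ define
\[
F(x,L)=\Big(\LL u,\ \tfrac12(1-|\nabla u|^2)\big|_\Gamma\Big),
\]
written in the new variables. This map takes values in the space of pairs of class $C^{0,\alpha}\times C^{1,\alpha}$ with the same symmetries. It is real analytic, because $b(r)-(n-1)/r$ is odd and analytic. Its zeros are smooth, by (F1) in Section \ref{recall}. The cylinder gives a point $x_0$ with $F(x_0,L)=0$ for all $L$.

\section{The linearized operator}

In this section and in Section \ref{estimates}, $\nabla$ and $\dv$ are the flat operators of the $(r,t)$-plane. Let $(L,h,u)$ be a periodic solution. On $\Gamma$ we have $\nabla u=-\nu$. Differentiating $|\nabla u|^2=1$ along $\Gamma$ and using the equation, we get
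\begin{equation}\label{hess}
\partial_\nu\nabla u=-H\,\nabla u\qquad\text{on }\Gamma .
\end{equation}

\begin{proposition}\label{lin}
At a periodic solution,
\[
D_xF(\dot u,\dot h)=(\LL\psi,\ \partial_\nu\psi+H\psi),\qquad \psi=\dot u-(\dot h/h)\,r u_r .
\]
This operator is Fredholm of index zero.
\end{proposition}

\begin{proof}
The function $\psi$ is the variation of $u$ at a fixed point $(r,t)$. Since $\LL u=0$, this gives the first component. On $\Gamma$ we have $\psi=\dot h\,\nu_r$, so by \eqref{hess} the second component is
\[
-\nabla u\cdot\nabla\psi-\tfrac12\dot h\,\partial_r|\nabla u|^2=\partial_\nu\psi+H\psi .
\]
As $\nu_r>0$, the map $(\dot u,\dot h)\mapsto\psi$ is an isomorphism of $X$ onto the symmetric functions in $C^{2,\alpha}(\overline\Omega)$. A Robin problem has index zero.
\end{proof}

Let $\mu_1<\mu_2<\cdots$ be the radial eigenvalues of $B_R$ for the boundary condition $c'(R)+b(R)c(R)=0$, and let $c_1>0$ be the first eigenfunction. The min-max principle gives $\mu_1\le\lambda\le\mu_2$. Both inequalities are strict, since $\phi$ does not satisfy this boundary condition. Put
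\[
L_*=\pi/\sqrt{\lambda-\mu_1}.
\]

\begin{proposition}\label{kernel}
The kernel of $D_xF(x_0,L_*)$ is spanned by an element $y_*$ with $\dot h=-\frac12\cos\sigma$, and $\partial_LD_xF(x_0,L_*)y_*$ is not in the range of $D_xF(x_0,L_*)$.
\end{proposition}

\begin{proof}
A mode $\psi=c(r)\cos(j\sigma)$, $j\geq 0$, can lie in the kernel only if $\lambda-(j\pi/L)^2$ is one of the $\mu_i$, necessarily $\mu_1$. For $L=L_*$ this leaves $\psi_*=c_1(r)\cos\sigma$. The derivative in $L$ of the operator maps $\psi_*$ to $(2\pi^2L_*^{-3}\psi_*,0)$. By Green's formula this is not in the range.
\end{proof}

Two functions will be used throughout the paper:
\[
v=-u_r,\qquad w=u_t .
\]
They satisfy
\begin{equation}\label{jacobi}
\LL v=-b'v,\quad \LL w=0\ \text{ in }\Omega,\qquad \partial_\nu v+Hv=\partial_\nu w+Hw=0\ \text{ on }\Gamma,
\end{equation}
and consequently
\begin{equation}\label{wronski}
\dv\big(m(v\nabla w-w\nabla v)\big)=m\,b'vw\ \text{ in }\Omega,\qquad (v\nabla w-w\nabla v)\cdot\nu=0\ \text{ on }\Gamma .
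\end{equation}
On $\Gamma$ we have $v=\nu_r>0$ and $w=h'v$. If $b'<0$ everywhere, testing \eqref{jacobi} with the negative part of $v$ shows that $v\ge0$, because $\lambda$ is the first eigenvalue of $\Omega/2L\Z$. Thus in $\M^n\times\R$ the solution in a Delaunay type domain is automatically monotone.

As in the theory of periodic water waves \cite{CS}, monotonicity persists along branches of solutions.

\begin{lemma}\label{nodal}
A monotone solution satisfies $v/r>0$ in $\overline\Omega$ and $w>0$ in $\overline\Omega\cap\{0<t<L\}$. Moreover $h'>0$ on $(0,L)$ and $h''(0)>0>h''(L)$. Hence monotone solutions form an open subset of $F^{-1}(0)$.
\end{lemma}

\begin{proof}
The function $V=v/r\ge0$ solves
\[
V_{rr}+(b+2/r)V_r+V_{tt}+(\lambda+b'+b/r)V=0 .
\]
This is an equation with smooth coefficients for a function on $\R^{n+2}\times\R$ which is radial in the first variable. So $V>0$ by the strong maximum principle. Next, $w\ge0$ on $\partial\Omega^+$, and the first eigenvalue of $\Omega^+$ exceeds $\lambda$. Therefore $w>0$ in $\Omega^+$. By Hopf's lemma and the Robin condition, $w>0$ also on the interior of $\gamma$.

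Suppose that $h''=0$ at an endpoint of $\gamma$. Then $w$ and $\nabla w$ vanish there. So do $w_{rr}$ and $w_{tt}$, since $w$ is odd about the lines $t=0$ and $t=L$. Differentiating the Robin condition along $\Gamma$ gives $w_{rt}=0$. This contradicts Serrin's corner lemma \cite{Se}, by which a positive superharmonic function cannot vanish together with its first and second derivatives at a right-angled corner.

Finally, the strict inequalities for $v/r$, $h'$ and $h''$ persist under small perturbations in $X$, and $v>0$ implies $u>0$.
\end{proof}

\section{Recollection on free boundaries}\label{recall}

We collect the known facts about the one-phase problem that we need.

\medskip\noindent
{\bf (F1) Higher regularity} (\cite{KN}, see also the appendix of \cite{KL}). Let $u$ solve a linear uniformly elliptic equation with smooth coefficients on one side of a $C^{1,\alpha}$ graph in a ball. Assume that, on the graph, $u=0$ and $|\nabla u|$ equals a given smooth positive function. Then the graph and $u$ are smooth. In a smaller ball their derivatives are bounded in terms of the data, $\sup|u|$ and the $C^{1,\alpha}$ norm of the graph.

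\medskip\noindent
{\bf (F2) Flat free boundaries} (\cite[Theorem 1.1]{DS}). Let $u\geq0$ be continuous in the unit ball of $\R^{n+1}$, with $\Delta u=f$ in $\{u>0\}$ and $0\in\partial\{u>0\}$, where $f$ is continuous. Assume that $|\nabla u|=q$ on $\partial\{u>0\}$ in the viscosity sense, with $q(0)=1$. This means that if $\varphi\in C^2$ and $\varphi^+$ touches $u$ from below (above) at a free boundary point where $\nabla\varphi\ne0$, then $|\nabla\varphi|\le q$ ($\ge q$) there. There is $\varepsilon>0$, depending only on $n$ and $\beta$, such that if $\|f\|_\infty\le\varepsilon$, $[q]_{C^{0,\beta}}\le\varepsilon$ and
\[
(x_{n+1}-\varepsilon)^+\le u\le(x_{n+1}+\varepsilon)^+,
\]
then $\partial\{u>0\}$ is $C^{1,\alpha}$ in the ball of radius $1/2$.

This result applies to \eqref{P} because $\M^n\times\R$ is locally conformally flat. Indeed, if $g=e^{2\eta}|dx|^2$, then $\hat u=e^{(n-1)\eta/2}u$ solves an equation $\Delta\hat u=c(x)\hat u$ with $c$ smooth, and $|\nabla\hat u|=e^{(n+1)\eta/2}$ on the free boundary.

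\medskip\noindent
{\bf (F3) Blow-ups} (\cite{We}). Let $u\ge0$ be Lipschitz near a point $y$ with $u(y)=0$. Assume that $\Delta_gu+\lambda u=0$ in $\{u>0\}$ and that
\begin{equation}\label{stationary}
\int\big(|\nabla u|^2-\lambda u^2+1_{\{u>0\}}\big)\dv_g Z-2\,g(\nabla_{\nabla u}Z,\nabla u)=0
\end{equation}
for all vector fields $Z$ supported near $y$. Then Weiss's monotonicity formula reads
\[
\frac{d}{ds}\Big[\frac1{s^{n+1}}\int_{B_s(y)}\!\big(|\nabla u|^2+1_{\{u>0\}}\big)-\frac1{s^{n+2}}\int_{\partial B_s(y)}\!u^2\Big]
=\frac2{s^{n+1}}\int_{\partial B_s(y)}\!\Big(\partial_\nu u-\frac us\Big)^2+O(s).
\]
The error term comes from $\lambda$ and from the metric, which is Euclidean up to $O(|x|^2)$ in normal coordinates. It follows that every blow-up of $u$ at $y$, that is, every limit of $u(\exp_y(sx))/s$ along a sequence $s\to0$, is homogeneous of degree one.

\medskip\noindent
{\bf (F4) Rotational cones} (\cite{AC,CJK}). Let $\vartheta$ be the angle with the $t$-axis in $\R^{n+1}$. The function $|x|f(\vartheta)$ is harmonic if and only if $f''+(n-1)\cot\vartheta\,f'+nf=0$. The solutions bounded near $\vartheta=0$ are the multiples of $\cos\vartheta$. A solution with $f(\pi/2)>0$ and $f'(\pi/2)=0$ is positive on an interval $(\vartheta_0,\pi-\vartheta_0)$, $\vartheta_0>0$, and vanishes at its ends. Normalizing it by $f'(\vartheta_0)=1$ and extending it by zero, one obtains the \emph{Alt--Caffarelli cone} $U_*=|x|f(\vartheta)$.

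\section{A priori estimates}\label{estimates}

Fix a model $S$ and a radius $R'\in(R,r_\infty)$ with $b'<0$ on $(0,R']$. In this section $(L,h,u)$ is a monotone solution. The positive constants $c$, $C$, $\ell$ do not depend on it. In Lemmas \ref{lip}--\ref{period} each constant involves only finitely many derivatives of $S$ on a compact subinterval of $[0,r_\infty)$. Thus, whenever $S_j\to S$, the same constants serve for $S_j$ when $j$ is large.

\begin{lemma}\label{lip}
There is $\ell$ such that $h(t)\le R'$ for $0\le t\le L-\ell$. Moreover $u\le C$, and $|\nabla u|\le C(\rho)$ in $\{r\le\rho\}$ for each $\rho<r_\infty$.
\end{lemma}

\begin{proof}
Choose $\ell$ so that $Q=B_{R'}\times(L-\ell,L+\ell)$ has first eigenvalue less than $\lambda$. Then $Q\not\subset\Omega$, which gives the first claim.

Fix $R''\in(R',r_\infty)$ and $\ell'$ such that $Q\subset E_1$, where
\[
E_s=\{(r/R'')^2+((t-L)/\ell')^2<s^2\}.
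\]
The largest $E_s$ contained in $\Omega$ has $s\le1$ and touches $\partial\Omega$ at some point $y$. By Harnack's inequality, $u\ge c\,u(0,L)$ in $E_{s/2}$. Comparison with a harmonic function in $E_s\setminus E_{s/2}$ gives $1=|\nabla u(y)|\ge c\,u(0,L)/s$. Hence $\max u=u(0,L)\le C$.

The same argument with geodesic balls gives $u\le Cd$ at the points of $\{r\le\rho\}$ at small distance $d$ from $\partial\Omega$. Interior estimates then bound the gradient.
\end{proof}

The next proof uses a blow-up at a point of large curvature, as in \cite{RRS}, together with the logarithmic cut-off of \cite{BCN}. An argument similar to its first step appears in \cite{HM}.

\begin{lemma}\label{curv}
Let $K\subset(0,r_\infty)$ be compact. At every point of $\Gamma$ with $r\in K$, the open inner normal segment of length $c(K)$ lies in $\Omega$. On these segments the derivatives of $u$ of each order are bounded, and so are $\kappa$ and its derivatives.
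\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $|\kappa|\le2/d$ on $\Gamma\cap B_d(y)$, where $y\in\Gamma$, $d$ is small and $r(y)$ lies in a fixed compact subset of $(0,r_\infty)$. Dilate the plane and $u$ by $1/d$. Then $|\kappa|\le2$, $|\nabla u|\le C$ and $|\Delta u|\le C$ in the unit disc, where $\Delta$ is the flat Laplacian. We claim that the conclusions of the lemma hold near $y$ at this scale.

Suppose that the inner normal from a point $y'\in\Gamma\cap B_{1/2}(y)$ meets $\Gamma$ again at a small distance $\delta$. The curve $\Gamma$ is embedded and has bounded curvature. So its arcs through the two points are graphs over the interval $|\xi|<\sqrt\delta$ of the tangent line at $y'$, at distance at most $C\delta$ from each other. Let $\Sigma$ be the component of the part of $\Omega$ between them which is adjacent to $y'$. Then $u\le C\delta$ in $\Sigma$ and $|\Sigma|\le C\delta^{3/2}$. For a bump function $\zeta(\xi)\geq0$ at scale $\sqrt\delta$, Green's formula gives
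\[
c\sqrt\delta\le\int_{\Gamma\cap\partial\Sigma}\zeta=\int_\Sigma(u\Delta\zeta-\zeta\Delta u)\le C\delta^{3/2}.
\]
Thus $\delta\ge c$, and (F1) proves the claim.

\emph{Step 2.} It remains to bound $\kappa$. Suppose that it is unbounded over $K$ along a sequence of solutions. Take a compact interval $K'\subset(0,r_\infty)$ containing $K$ in its interior. Let $y$ maximize $|\kappa|\operatorname{dist}(r,\partial K')$ on $\Gamma\cap\{r\in K'\}$, and put $d=1/|\kappa(y)|$. Then $d\to0$ and Step 1 applies at $y$.

Since $v>0$, we can write $(v,w)=|\nabla u|(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$. Along $\Gamma$ the derivative of $\theta$ is $\pm\kappa$. So Step 1 and scale invariance give
\[
\int_{\Omega\cap B_d(y)}|\nabla u|^2|\nabla\theta|^2\ge c .
\]
On the other hand, \eqref{wronski} says that $\dv(m|\nabla u|^2\nabla\theta)=mb'vw$, with $\partial_\nu\theta=0$ on $\Gamma$. Multiply this by $\theta\zeta^2$, where $\zeta$ is the logarithmic cut-off equal to $1$ in $B_d(y)$ and to $0$ outside $B_{\sqrt d}(y)$. As $\theta$ and $\nabla u$ are bounded, we get
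\[
\int_\Omega|\nabla u|^2|\nabla\theta|^2\zeta^2\le C\int(|\nabla\zeta|^2+\zeta^2)\le\frac C{|\log d|},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{period}
We have $c\le L\le C$. Moreover
\begin{equation}\label{cone}
t\le C\,h(t)\qquad\text{if } 0\le t\le L \text{ and } h(t)\le R/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(r)$ be a smooth radial function. Differentiating twice and using the boundary conditions, we find
\begin{equation}\label{moment}
\frac{d^2}{dt^2}\int_0^{h}u\,\zeta\, m\,dr+\int_0^hu\,(\LL\zeta)\,m\,dr=\zeta(h)\,m(h)\sqrt{1+h'^2}.
\end{equation}
Let $A(t)=\int_0^hu\phi m\,dr$. As long as $h\le R/2$, we have $A''\ge ch^{n-1}$ by \eqref{moment} and $A\le Ch^{n+1}$ by Lemma \ref{lip}. Hence $A''>0$ and $A''\ge c(A-A(0))^{\frac{n-1}{n+1}}$, with $A'(0)=0$. Multiplying by $A'$ and integrating twice gives $A(t)\ge ct^{n+1}$. This proves \eqref{cone}.

\emph{Upper bound.} Let $t_0\geq0$ be the first time at which $h\ge R/2$. Then $t_0\le C$ by \eqref{cone}. By \eqref{moment} with $\zeta=1$, the function $f=\int_0^hum\,dr$ satisfies $f''+\lambda f\ge c$ on $[t_0,L-\ell]$. It is also increasing there. Testing with a bump function supported in $(t-1,t)$, we get $f(t)\ge c$ on $I=[t_0+1,L-\ell]$. Since $f=\int_0^hv\,(\int_0^rm)\,dr$, the Cauchy--Schwarz inequality and Lemma \ref{lip} give
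\begin{equation}\label{mass}
c\le\int_0^{h(t)}v^2m\,dr\le C\qquad\text{for }t\in I .
\end{equation}
By \eqref{wronski}, the function $q=v/w$ satisfies $\dv(mw^2\nabla q)=-b'mw^2q$ in $\Omega^+$ and $\partial_\nu q=0$ on $\gamma$. Multiply by $q\,\eta(t)^2$, with $\eta$ compactly supported in the interior of $I$. This gives
\[
\int_{\Omega^+}(-b')\,v^2\eta^2m=-\int_{\Omega^+}w^2\,\nabla q\cdot\nabla(q\eta^2)\,m\le\int_{\Omega^+}v^2\eta'^2m .
\]
As $-b'\ge c$ on $(0,R']$, we conclude from \eqref{mass} that $\int\eta^2\le C\int\eta'^2$. So $|I|\le C$ and $L\le C$.

\emph{Lower bound.} Suppose that $L\to0$ along a sequence. We claim that the length of $\gamma$ tends to $0$. Otherwise, by Lemma \ref{curv}, a subarc of fixed length through the point where $r=R$ would subconverge smoothly to a segment in the $r$ direction. The inner normal segment at its midpoint would then cross a line $t\in2L\Z$ at a point with $r>h(0)$, which is outside $\Omega$. This proves the claim.

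Hence $H$ is bounded on all of $\Gamma$, $h\to R$ and $h'\to0$. Using \eqref{jacobi}, the trace inequality, and the fact that $w=0$ for $t=0$ and $t=L$, we get
\[
0=\int_{\Omega^+}(|\nabla w|^2-\lambda w^2)m+\int_\gamma Hw^2m\ge\int_{\Omega^+}\Big(\frac12|\nabla w|^2-Cw^2\Big)m\ge\Big(\frac1{2L^2}-C\Big)\int_{\Omega^+}w^2m .
\]
This is impossible for small $L$.
\end{proof}

To bound $\max h$ we use a rotation of the $(r,t)$-plane. It does not come from an isometry of the ambient space, but the error it produces can have a good sign.

\begin{lemma}\label{height}
Let $\rho=h(L)$, and suppose that $((r-r_0)b)'\ge0$ on $(r_0,\rho)$ for some $r_0\in[0,\rho)$. Let $z\not\equiv0$ be a smooth function on $[r_0,\rho]$ with $z(\rho)=0$ whose support does not contain $0$. Then
\begin{equation}\label{rayleigh}
\sqrt\lambda\le\frac{\|z'\|}{\|z\|}+\frac12\sup_{\operatorname{supp}z}|b| ,
\end{equation}
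where the norms are those of $L^2((r_0,\rho),(r-r_0)dr)$.
\end{lemma}

\begin{proof}
In $\Sigma=\Omega^+\cap\{r>r_0\}$ consider
\[
\omega=(L-t)\,v-(r-r_0)\,w .
\]
We use \eqref{jacobi}, the identity $v_t=-w_r$, and the boundary values $v=\nu_r$, $w=-\nu_t$. They give
\[
(\LL+b')\,\omega=-((r-r_0)b)'\,w\le0\ \text{ in }\Sigma,\qquad \partial_\nu\omega+H\omega=0\ \text{ on }\gamma .
\]
By Lemma \ref{nodal}, $q=\omega/v$ is smooth on $\overline\Sigma$. It satisfies $\dv(mv^2\nabla q)\le0$ in $\Sigma$ and $\partial_\nu q=0$ on $\gamma$. We have $q=0$ for $t=L$ and $q\ge0$ for $t=0$. On $r=r_0$ we have $q\ge0$ if $r_0>0$, and $mv^2=0$ if $r_0=0$. Testing with the negative part of $q$ gives $\omega\ge0$.

Since $\omega=0$ for $t=L$, we have $\omega_t\le0$ there, that is, $u_{tt}\ge u_r/(r-r_0)$. So $U=u(\cdot,L)$ satisfies
\begin{equation}\label{super}
U''+\Big(b+\frac1{r-r_0}\Big)U'+\lambda U\le0,\qquad U>0\quad\text{on }(r_0,\rho).
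\end{equation}
Let $y=m^{-1/2}z$. Multiplying \eqref{super} by $(r-r_0)my^2/U$ and integrating by parts, we get
\[
\lambda\|z\|^2\le\int_{r_0}^\rho y'^2(r-r_0)m\,dr=\|z'-\tfrac12bz\|^2 .\qedhere
\]
\end{proof}

We now define the approximations of the sphere. By the Weierstrass theorem there are odd polynomials $p_j$ such that $p_j(r)e^{-r^2}\to\cot r-1/r$ smoothly on compact subsets of $(-\pi,\pi)$. Set
\begin{equation}\label{approx}
S_j(r)=r\exp\int_0^rp_j(s)e^{-s^2}ds,\qquad r\in\R .
\end{equation}
Then $S_j\to\sin$, and for large $j$ the function $S_j$ is a model with $r_\infty=\infty$.

\begin{corollary}\label{barrier}
In each of the following cases there is $\rho\in(R,r_\infty)$ such that no monotone solution has $\max h=\rho$:
\begin{enumerate}
\item[(a)] $S=\sinh$;
\item[(b)] $S$ is one of the models \eqref{approx};
\item[(c)] $S=\sin$ and $\lambda\ge33n$. In this case $\rho<\pi/2$.
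\end{enumerate}
\end{corollary}

\begin{proof}
In case (a) take $r_0=0$. The function $r\coth r$ is increasing, and $b\to n-1<2\sqrt\lambda$ at infinity. In case (b) we have $b\to0$ at infinity, and
\[
\frac{((r-r_0)b)'}{n-1}=\frac{r_0}{r^2}+\big((r-r_0)p_je^{-r^2}\big)'>0\qquad\text{for }r\ge r_0,
\]
provided $r_0$ is large. In both cases \eqref{rayleigh} fails for large $\rho$, if $z$ is a rescaled bump function on $(\rho/2,\rho)$.

In case (c), let $\iota<2.405$ be the first zero of the Bessel function $J_0$. Define $\beta\in(0,\pi/2)$ by $\tan\beta=2\sqrt{\iota/(n-1)}$, and put
\[
\rho=\frac{\pi-\beta}2,\qquad r_0=\rho-\sin\rho\cos\rho=\rho-\frac{\sin\beta}2\ge\frac\pi2-\beta .
\]
The function $r-\sin r\cos r$ is increasing, so on $(r_0,\rho)$ we have
\[
((r-r_0)\cot r)'=\frac{r_0-r+\sin r\cos r}{\sin^2r}\ge0,\qquad 0<b\le(n-1)\tan\beta .
\]
Take $z=J_0\big(\iota(r-r_0)/(\rho-r_0)\big)$ and use $1/\sin\beta\le1+\cot\beta$. If $\max h=\rho$, then \eqref{rayleigh} gives
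\[
\sqrt\lambda\le\frac{2\iota}{\sin\beta}+\frac{n-1}2\tan\beta\le2\iota+2\sqrt{\iota(n-1)}\le\sqrt{(4\iota^2+4\iota)\,n}<\sqrt{33n},
\]
a contradiction. The first eigenfunction of $B_\rho$ also satisfies \eqref{super}, with its own eigenvalue in place of $\lambda$. That eigenvalue is therefore less than $33n$, and so $R<\rho$.
\end{proof}

\section{Study of the limit domains}

\begin{proposition}\label{limit}
Let $S_j\to S$ be models, and let $(L_j,h_j,u_j)$ be a monotone solution for $S_j$. Assume that $\sup_j\max h_j<r_\infty$ or that $S=\sin$. Along a subsequence, $L_j\to L>0$, $h_j(0)\to a$, $u_j\to u$ locally uniformly in $\{r<r_\infty\}$, and the arcs $\gamma_j$ converge smoothly on compact subsets of $\{0<r<r_\infty\}$. One of the following holds.
\begin{enumerate}
\item[(i)] $a=R$, $u$ is the solution in the cylinder, and $L=L_*$.
\item[(ii)] $a=0$, $S=\sin$, $\lambda\le n$, and $(L,u)$ is the stack of slabs \eqref{slab}.
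\item[(iii)] $a<R$, and there are $t_1\in(0,L]$ and a profile $h$ with $h(0)=a$ and $h'>0$ on $(0,t_1)$. Either $t_1=L$ and $h(L)<r_\infty$, or $S=\sin$ and $h=\pi$ on $[t_1,L]$. In $\{r<r_\infty\}$ we have $\{u>0\}=\Omega_h$, and \eqref{P} holds classically except at the boundary points with $r=0$. Moreover $v>0$ in $\Omega_h\cap\{0<r<r_\infty\}$, and $w\geq0$ for $0<t<L$.
\end{enumerate}
In case {\rm(i)}, and in case {\rm(iii)} with $a>0$ and $h(L)<r_\infty$, the convergence holds in $X$.
\end{proposition}

\begin{proof}
The convergence follows from Lemmas \ref{lip}--\ref{period}. The limit $\gamma$ of the arcs is a smooth arc which meets $r=R$, and along which $r$ and $t$ are nondecreasing. It starts at $(a,0)$; when $a=0$ this is a consequence of \eqref{cone}. It ends on $t=L$ or on $r=\pi$, and by Lemma \ref{curv} it does not run along $t=L$. At an endpoint with $0<r<r_\infty$ its normal is $\partial_r$.

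In the strip $0\le t\le L$, the function $u$ vanishes on one side of $\gamma$. On the side containing $(0,L)$ it solves $\LL u=0$, with $u=0$ and $|\nabla u|=1$ on $\gamma$, so it is positive there. The functions $v,w\ge0$ satisfy \eqref{jacobi}. By the strong maximum principle and Hopf's lemma, each of them either vanishes identically or is positive up to the interior of $\gamma$.

If $v\equiv0$, then $\gamma$ is the segment $t=0$, $0<r<\pi$, and $(L,u)$ is \eqref{slab}. To see that $\lambda\le n$, let $\zeta\in C_c^\infty(0,\pi)$ and multiply the equation of $v_j$ by $m_j\zeta(r)^2/v_j$. This gives
\[
\int_{\Omega_j^+}\big(\zeta'^2-(\lambda+b_j')\zeta^2\big)m_j+\int_{\gamma_j}H_j\zeta^2m_j\ge0 .
\]
In the limit $H=0$. Letting $\zeta$ approach $\sin r$, we obtain $\lambda\le n$.

If $v>0$ and $w\equiv0$, the limit is the cylinder. By Schauder estimates, $w_j/\|w_j\|_\infty$ subconverges to a nonzero odd solution of the linearized problem on the cylinder, nonnegative for $0<t<L$. Its Fourier coefficient along $\sin(\pi t/L)$ is not zero. Hence $\lambda-\pi^2/L^2=\mu_1$, that is, $L=L_*$.

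If $v>0$ and $w>0$, then $\gamma$ is a graph $r=h(t)$ with $h'=w/v>0$, and we are in case (iii). Here $a\ne R$: otherwise Green's formula for $u$ and $\phi$ in $B_R\times(0,L)$ would give $u=0$ on $r=R$.
\end{proof}

For $S=\sin$, let $\GG$ be the set of all limits $(L,u)$ given by Proposition \ref{limit}, for all sequences $S_j\to\sin$. For $S=\sinh$, let $\GG$ be the set of limits obtained with $S_j=S$ and $\max h_j$ bounded. In both cases $\GG$ contains the monotone solutions for $S$.

In the spherical case, a diagonal argument shows that $\GG$ is compact for locally uniform convergence in $\{r<\pi\}$. It also shows that convergence in $\GG$ implies convergence of the arcs $\gamma$ and of the neck sizes $a$. We now examine the points on the axes.

\begin{lemma}\label{antipodal}
For $S=\sin$, the elements of $\GG$ extend to uniformly Lipschitz functions on $\Sp^n\times\R$. In case {\rm(iii)} we have $\{u>0\}=\Omega_h$, and $\Delta_gu+\lambda u=0$ in all of $\Omega_h$.
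\end{lemma}

\begin{proof}
Only case (iii) needs a proof. Away from the axes,
\begin{equation}\label{measure}
\Delta_gu+\lambda u=\mu
\end{equation}
in the sense of distributions, where $\mu$ is the area measure of $\partial\Omega_h$. The axes have codimension $n\ge2$. So there are cut-off functions vanishing near them, tending to $1$, and whose gradients and Laplacians tend to $0$ in $L^1_{\rm loc}$. Since $u$ is bounded, \eqref{measure} holds everywhere.

As $\gamma$ is monotone and $L\ge c$, the length of $\Gamma$ in any disc of radius $s\le1$ is at most $Cs$. Hence $\mu(B_s(y))\le Cs^n$ for every geodesic ball. For small $s$, write $u=\bar u-p$ in $B_s(y)$, where $p\ge0$ is the Green potential of $\mu$ for $-\Delta_g-\lambda$. The Green function is at most $C\operatorname{dist}^{1-n}$, so $p$ is continuous and $p\le Cs$. Therefore $u$ is continuous. It vanishes on $\partial\Omega_h$, and it is positive in $\Omega_h$ by the strong maximum principle.

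The function $\bar u\ge u$ is a nonnegative solution of the homogeneous equation. If $u(y)=0$, then $\bar u(y)\le Cs$, and Harnack's inequality gives $u\le Cs$ in $B_{s/2}(y)$. Together with interior estimates, this is the Lipschitz bound.
\end{proof}

In particular, convergence in $\GG$ is uniform on compact subsets of $\Sp^n\times\R$.

\begin{proposition}\label{axis}
Let $(L,u)\in\GG$ be as in case {\rm(iii)}.
\begin{enumerate}
\item[(a)] If $a=0$, then the cell is smooth at $y=(0,0)$, and \eqref{P} holds there.
\item[(b)] If $t_1<L$, then $\Omega_h$ is smooth at $y=(\pi,t_1)$, and \eqref{P} holds there.
\item[(c)] If $S=\sin$, $t_1=L$ and $h(L)=\pi$, then $U_*$ is the unique blow-up of $u$ at $y=(\pi,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), replace $u$ by $0$ for $t<0$. Translate $t$ so that $y$ lies on $t=0$, and let $\varrho$ be the distance to the axis through $y$. Near $y$, the function $u$ is nondecreasing in $t$ in cases (a) and (b). In case (c) it is even in $t$ and nonincreasing in $|t|$. In cases (b) and (c) it is nondecreasing in $\varrho$.

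The identity \eqref{stationary} holds away from the axis by the divergence theorem. Since $u$ is Lipschitz, a cut-off argument extends it across the axis. By (F3), any blow-up $U$ is homogeneous of degree one. It is also rotationally symmetric, harmonic where it is positive, and monotone in the same way as $u$. So (F4) gives $U=\alpha U_0$ with $\alpha\ge0$, where $U_0=t^+$ in cases (a) and (b), and $U_0=U_*$ in case (c).

\emph{If $\alpha>0$, then $\alpha=1$.} The function $U$ is not harmonic near any point of $\partial\{U>0\}$. So every such point is a limit of free boundary points of the rescaled functions. By monotonicity, these functions eventually vanish on each compact subset of the interior of $\{U=0\}$; in case (a) this is obvious. Hence their gradients, and the indicator functions of their positivity sets, converge almost everywhere. It follows that $U$ satisfies the Euclidean form of \eqref{stationary} with $\lambda=0$. So does $U_0$, and comparing the two identities gives $\alpha=1$.

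\emph{The value $\alpha=0$ does not occur.} The set of blow-ups is connected. So if one of them vanishes, all do. By \eqref{measure}, $\mu(B_s(y))=o(s^n)$. As the arc $\gamma$ issues from $y$, this forces $\varrho=o(|t|)$ along $\gamma$. In case (a) this contradicts \eqref{cone}.

In cases (b) and (c), the zero set of $u$ is then contained in a region $\varrho=o(|t|)$. Let $e(s)$ be the value of $u$ at $\varrho=s$, $t=0$. By Harnack's inequality, $u(\exp_y(sx))/e(s)$ subconverges, as $s\to0$, to a positive harmonic function on the complement of the axis in $\R^{n+1}$. This function is nondecreasing in $\varrho$, hence locally bounded near the axis. So it extends harmonically to $\R^{n+1}$ and is constant. Thus $e(s/2)/e(s)\to1$, which is incompatible with $0<e(s)\le Cs$.

This proves (c). In cases (a) and (b), the rescaled functions converge to $t^+$, and they eventually vanish on compact subsets of $\{t<0\}$. The first fact gives the viscosity condition at $y$, and the other free boundary points near $y$ are classical. Both facts together give the flatness required in (F2) at small scales. We conclude by (F2) and (F1).
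\end{proof}

The last two results of this section concern small $\lambda$ in the sphere. The first rests on a gradient estimate of Modica type \cite{Mo}.

\begin{proposition}\label{modica}
Let $D\subset\Sp^n\times\R$ be a bounded smooth domain with a solution $u$ of \eqref{P}, or the cell of an element of $\GG$ in case {\rm(iii)} with $a=0$. Then $D$ contains the open geodesic ball of radius $\pi/(2\sqrt\lambda)$ centered at a maximum point of $u$.
\end{proposition}

\begin{proof}
Let $M=\max u$, and assume that the lowest point of $\overline D$ lies on $t=0$. This is a smooth boundary point. By the maximum principle, $u\le M\sin(\sqrt\lambda\,t)$ in $D\cap\{t<\pi/(2\sqrt\lambda)\}$. Comparing gradients at the lowest point gives $\lambda M^2\ge1$.

Let $P=|\nabla u|^2+\lambda u^2$. The Ricci curvature is nonnegative, so Bochner's formula gives
\[
\tfrac12\Delta_gP\ge|\nabla^2u|^2-\lambda^2u^2 .
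\]
Thus $P-2\lambda Mu$ is a bounded subharmonic function. It equals $1$ on $\partial D$, except at one point at most, so it is at most $1$ in $D$. In particular $\limsup P\le1$ at every point of $\partial D$.

Next, $|\nabla^2u|\,|\nabla u|\ge|\frac12\nabla P-\lambda u\nabla u|$. Therefore
\[
\Delta_gP+2\lambda u\,|\nabla u|^{-2}g(\nabla u,\nabla P)\ge0\qquad\text{where }\nabla u\ne0 .
\]
At critical points $P\le\lambda M^2$. By the strong maximum principle, $P\le\lambda M^2$ in $D$. This means that $\arccos(u/M)$ is Lipschitz with constant $\sqrt\lambda$ along curves in $D$, and the claim follows.
\end{proof}

\begin{proposition}\label{rigid}
There is $\lambda_0(n)\in(0,1/4)$ such that, for $S=\sin$ and $\lambda<\lambda_0(n)$, every element of $\GG$ with $a=0$ is the stack of slabs.
\end{proposition}

\begin{proof}
Suppose that we are in case (iii) with $a=0$ and $\lambda<1/4$. Translate $t$ so that the cell $D$ is symmetric about $t=0$, and put $M=u(0,0)=\max u$. By Propositions \ref{modica} and \ref{axis}, $D$ is smooth. It meets the axis $r=0$ in $|t|<L$, and the axis $r=\pi$ in $|t|<d$, where
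\[
d\ge\pi\sqrt{1/(4\lambda)-1}.
\]
It contains $\Sp^n\times(-d,d)$. Let $V=v/\sin r\geq0$. On the two axes the equation reads
\[
u_{tt}+\lambda u=nV\quad(r=0),\qquad u_{tt}+\lambda u=-nV\quad(r=\pi).
\]
Multiply these by $2u_t$, which is nonpositive for $t>0$, and integrate from $t=0$ to $\partial D$, where $u_t^2+\lambda u^2=1$. We get $\lambda M^2-1=2n\int_0^L|u_t|V(0,t)\,dt$ and $\lambda u(\pi,0)^2\le1$. Hence
\begin{equation}\label{axes}
2n\int_0^L|u_t(0,t)|\,V(0,t)\,dt\le\lambda\big(M^2-u(\pi,0)^2\big)\le2\lambda M\int_0^\pi V(r,0)\sin r\,dr .
\end{equation}

By \eqref{jacobi}, $V$ is a rotationally symmetric solution of $\Delta V=k^2V$ on $\Sp^{n+2}\times(-d,d)$, where $k=\sqrt{n-\lambda}$. Its mean over $\Sp^{n+2}$ is therefore $\overline V(t)=\overline V(0)\cosh kt$, with $\overline V(0)>0$. This mean is a fixed multiple of $\int_0^\pi v\sin^nr\,dr\le M$. So $\overline V(0)\le C(n)M/\cosh kd$. By Harnack's inequality there is $C_0=C_0(n)$ such that
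\[
\overline V(t)/C_0\le V(r,t)\le C_0\overline V(t)\qquad\text{for }|t|\le d-1 .
\]
Put $T=3C_0$. As $\lambda\to0$ we have $d\to\infty$ and $1/\cosh kd=o(\lambda)$. So for small $\lambda$ and $0\le t\le T$,
\[
nV(0,t)\le\lambda M/4,\qquad u(0,t)\ge M\cos(\sqrt\lambda\,t)\ge3M/4 .
\]
It follows that $-u_{tt}(0,t)\ge\lambda M/2$ and $|u_t(0,t)|\ge\lambda Mt/2$ for these $t$. Now \eqref{axes} gives
\[
\frac{n\lambda MT^2}{2C_0}\,\overline V(0)\le4C_0\lambda M\,\overline V(0),
\]
that is, $9n\le8$. This is a contradiction.
\end{proof}

\section{Lyapunov--Schmidt reduction and global bifurcation}

\begin{proposition}\label{global}
Let $S$ be a model and $\rho\in(R,r_\infty)$, and suppose that no monotone solution has $\max h=\rho$. Then there is a path $[0,\infty)\to X\times(0,\infty)$ which starts at $(x_0,L_*)$, consists afterwards of monotone solutions with $\max h<\rho$, and along which the neck size tends to $0$.
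\end{proposition}

\begin{proof}
Let $X_1\subset X$ be the affine hyperplane $\tilde h(\pi)-\tilde h(0)=1$. It contains $y_*$. Following M.~Crandall and P.~Rabinowitz \cite{CR}, define for $y\in X_1$ the analytic map
\[
G(s,y,L)=s^{-1}F(x_0+sy,L),\qquad G(0,y,L)=D_xF(x_0,L)y .
\]
By Propositions \ref{lin} and \ref{kernel}, $G$ vanishes at $p_0=(0,y_*,L_*)$ and $D_{(y,L)}G(p_0)$ is invertible. So the zeros of $G$ near $p_0$ form a curve parametrized by $s$. By \cite[Theorem 1.7]{CR}, this curve accounts for all zeros of $F$ near $(x_0,L_*)$ with $x\ne x_0$. Along it, $\tilde h=R-\frac s2\cos\sigma+o(s)$ in $C^2$, and $v/r>0$. Thus it consists of monotone solutions for small $s>0$.

Let $\MM$ consist of $p_0$ and of the zeros of $G$ with $s>0$ which correspond to monotone solutions with $\max h<\rho$. This set has the following properties.
\begin{enumerate}
\item It is open in $G^{-1}(0)\cap\{s\ge0\}$, by Lemma \ref{nodal}. At its points $G$ is Fredholm of index one, by Proposition \ref{lin}.
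\item For each $\varepsilon>0$, its subset $\{h(0)\ge\varepsilon\}$ is compact. Indeed, apply Proposition \ref{limit} with $S_j=S$. In case (iii) the limit is a monotone solution, and it has $\max h<\rho$ by hypothesis. In case (i) the sequence eventually lies on the local curve, and so it converges to $p_0$.
\item It is locally path connected. This is clear at $p_0$. Near any other point, the analytic Lyapunov--Schmidt reduction \cite{BT} identifies $\MM$ with a real analytic subset of a finite dimensional space, and such sets can be triangulated \cite{Lo}.
\end{enumerate}

Let $\MM_0$ be the component of $p_0$. It is open and closed in $\MM$. We claim that it is not compact. Suppose that it is. Fredholm maps are locally proper, so $\MM_0$ has an open neighborhood $\mathcal U$ such that $G$ is Fredholm and proper on $\overline{\mathcal U}$, and
\[
G^{-1}(0)\cap\overline{\mathcal U}\cap\{s\ge0\}=\MM_0 .
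\]
By the Sard--Smale theorem \cite{Sm}, $G|_{\mathcal U}$ has regular values $z$ arbitrarily close to $0$. By properness, $G^{-1}(z)$ then misses $\partial\mathcal U\cap\{s\ge0\}$. By properness and the inverse function theorem at $p_0$, it meets $\mathcal U\cap\{s=0\}$ transversally in exactly one point. So $G^{-1}(z)\cap\mathcal U\cap\{s\ge0\}$ is a compact one-dimensional manifold with exactly one boundary point. This is absurd, and the claim follows.

The compact sets $K_i=\MM_0\cap\{h(0)\ge R/(i+1)\}$, $i\ge1$, exhaust $\MM_0$, and $K_i$ lies in the interior of $K_{i+1}$. The components of $\MM_0\setminus K_i$ are open. Only finitely many of them leave $K_{i+1}$, since each of these meets the compact set $\partial K_{i+1}$. We can therefore choose components $W_1\supset W_2\supset\cdots$ of the sets $\MM_0\setminus K_i$, each with noncompact closure. Pick $p_i\in W_i$. Join $p_0$ to $p_1$ in $\MM_0$, and $p_i$ to $p_{i+1}$ in $W_i$. The resulting path, taken from its last visit to $p_0$, has the required properties.
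\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Corollary \ref{barrier} and Proposition \ref{global} give a path which satisfies (1) and (2), by Lemma \ref{nodal}. Along it $\max h<\rho<r_\infty$. If $s_i\to\infty$, Proposition \ref{limit} gives a limit as in case (iii), with $a=0$ and $h(L)\le\rho$. Its cell is smooth by Proposition \ref{axis}(a). On the boundary of the cell we have $r\nu_r+(t-L)\nu_t>0$. So the cell is strictly star-shaped in normal coordinates at its center, and it is diffeomorphic to a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $S_j$ be the models \eqref{approx}, and let $\varepsilon\in(0,R)$. For large $j$, Corollary \ref{barrier} and Proposition \ref{global} give a path of solutions for $S_j$. Let $\CC_j^\varepsilon$ be its part up to the first time at which the neck size equals $\varepsilon$. We regard $\CC_j^\varepsilon$ as a set of pairs $(L,u)$, with the metrizable topology of locally uniform convergence in $\{r<\pi\}$.

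These sets are compact and connected, and their union is relatively compact by Proposition \ref{limit}. Their initial points converge to the cylinder of $\Sp^n\times\R$. By a theorem of Whyburn \cite[Chapter I]{Wh}, under these conditions the set $\CC^\varepsilon$ of all subsequential limits of points of $\CC_j^\varepsilon$, as $j\to\infty$, is connected. It is contained in $\GG\cap\{a\ge\varepsilon\}$. It contains the cylinder and an element with $a=\varepsilon$. Hence
\[
\CC=\bigcup_{0<\varepsilon<R}\CC^\varepsilon
\]
is connected, and the continuous function $a$ maps it onto $(0,R]$. By Lemma \ref{antipodal}, the topology of $\CC$ is the one defined in the introduction.

The description of the members of $\CC$ follows from Proposition \ref{limit}, Lemma \ref{antipodal} and Proposition \ref{axis}. So does the description of their limits as $a\to0$, because $\GG$ is compact. If $R<\pi/2$, then $\lambda>n$, which excludes case (ii).
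\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\lambda<1/4$, so that $\pi/(2\sqrt\lambda)>\pi$. By Proposition \ref{modica}, a bounded smooth domain in which \eqref{P} is solvable contains a slice $\Sp^n\times\{t\}$. This slice is not null-homotopic in $\Sp^n\times\R$, so the domain is not contractible.

By the same proposition, and by inspection in the case of the slabs, every element of $\GG$ with $a=0$ has $u(\pi,L)>0$. Since $\GG$ is compact, this remains true for all elements with $a$ small. The Delaunay type domains belong to $\GG$ and have $u(\pi,L)=0$. So their neck sizes are bounded away from $0$, and the members of $\CC$ with small neck size are perforated.

The subsets $\{h(L)<\pi\}$ and $\{u(\pi,L)>0\}$ of $\CC$ are open, disjoint and nonempty. As $\CC$ is connected, they do not cover it, so some member is pinched. For the same reason the first subset is not reduced to the cylinder, so some member is of Delaunay type. This proves (1). Statement (2) follows from the compactness of $\GG$ and Proposition \ref{rigid}.
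\end{proof}

\end{document}
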